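\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cso}{\mathfrak{cso}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ir}{Ir}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Irreducible modules of type $K$]{A short classification of the finite
irreducible modules over Lie conformal superalgebras of type $K$}
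\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the Boyallian--Kac--Liberati classification of finite irreducible
$K_n$-modules, with all singular vectors, from the Leibniz rule and one
inequality between highest weights.
\end{abstract}

\maketitle

\section{Introduction}

A Lie conformal superalgebra records the commutators of a family of mutually
local fields in a single operation, the $\la$-bracket \cite{K}.

The finite simple ones were listed in \cite{FK}. Apart from current algebras
and the exceptional $CK_6$, they are of type $W$, $S$ or $K$. Their finite
irreducible modules were found in \cite{CK,CL} for the first members of these
series, in \cite{BKLR} for types $W$ and $S$, and by Boyallian, Kac and
Liberati \cite{BKL} for $K_n$ with $n\geq4$. We give a new proof of the last
result.

Every finite irreducible $K_n$-module comes from a quotient of a module
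$\Ind(F)$ over the annihilation superalgebra $\fg=K(1,n)_+$, induced from an
irreducible $\cso(n)$-module $F$. The difficulty is to find the singular
vectors of $\Ind(F)$. In \cite{BKL} the $\la$-action is computed on a basis,
and the resulting equations are solved by successive reductions. This occupies
two long appendices.

The closest later work known to us is that of Hu and L\"u \cite{HL}, who obtain
the corresponding exceptional weights for tensor modules over the contact
superalgebra with Laurent coefficients. By expanding products of two operators,
they show that a Casimir element and all $4\times4$ Pfaffians vanish on the
fibre of a reducible tensor module. They then quote the classification of
highest weight modules killed by the Pfaffians, and study the submodules in the
exceptional cases separately.

Our argument uses no Pfaffians and no such expansions, and for $n\geq 4$ it
solves no equations for singular vectors. First we pass to the dual of
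$\Ind(F)$, where the Leibniz rule gives two identities
(Theorem~\ref{th:ident}). One bounds the degree of a singular vector. The other
forces a Casimir eigenvalue to vanish, both at the highest weight of $F$ and at
the weight of the singular vector. Next, comparing these two equations by the
triangle inequality determines both weights, and hence the vector
(Theorem~\ref{th:sing}). The contact complex supplies these vectors, and all
submodules of $\Ind(F)$ can then be read off (Theorem~\ref{th:sub}). The
classification follows (Theorem~\ref{th:main}).

Several ingredients are borrowed. Theorem~\ref{th:ident}(b) is a closed form
of the Casimir half of \cite[Proposition~3.8]{HL}, and quadratic elements of a
similar kind appear earlier in \cite{BF}. For the non-super contact algebras,
singular vectors are treated through a degree bound in \cite{BDK}. The contact
complex is the one of \cite{BKL}, modelled on Rumin's \cite{Ru}. Our
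contribution is the proof of Theorem~\ref{th:ident} and the
inequality~\eqref{eq:chain}, which makes the Casimir equation sufficient. From
the literature we take only the general reduction to induced modules
(Theorem~\ref{th:red}) and textbook facts about $\fg$ and $\so(n)$.

As in \cite{BKL}, the singular vectors are also found for $n=3$. The
superalgebras $K_4'$ and $CK_6$ are not considered; see \cite{BC,BKL2}.

\section{Lie conformal superalgebras and their modules}\label{sec:conf}

We refer to \cite{K} for the axioms of a Lie conformal superalgebra $R$. An
\emph{$R$-module} is a $\ZZ/2\ZZ$-graded $\CC[\p]$-module $M$ with maps
$a_\la:M\to\CC[\la]\otimes M$, linear in $a\in R$, such that
\[
(\p a)_\la=[\p,a_\la]=-\la a_\la,\qquad
[a_\la,b_\sigma]=[a_\la b]_{\la+\sigma}.
\]
It is \emph{finite} if it is finitely generated over $\CC[\p]$, and
\emph{trivial} if all $a_\la$ vanish. We write $p$ for parity. Odd morphisms
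are allowed, so modules are classified up to reversal of parity.

The \emph{conformal dual} $M^*$ of a finite module consists of the linear maps
$\psi_\sigma:M\to\CC[\sigma]$ with $\psi_\sigma(\p v)=\sigma\psi_\sigma(v)$.
Its module structure is
\begin{equation}\label{eq:dual}
(\p\psi)_\sigma=-\sigma\psi_\sigma,\qquad
(a_\la\psi)_\sigma(v)=-(-1)^{p(a)p(\psi)}\psi_{\sigma-\la}(a_\la v).
\end{equation}
If $M$ is free over $\CC[\p]$, then $M^{**}\simeq M$; see \cite{BKLR}.

\section{The Lie conformal superalgebra $K_n$ and its annihilation
superalgebra}\label{sec:K}

Throughout, $n\geq3$. Let $\Lambda(n)$ be the Grassmann algebra on
$\xi_1,\dots,\xi_n$, and put $\p_i=\p/\p\xi_i$. Then
$K_n=\CC[\p]\otimes\Lambda(n)$, where for monomials $f,g$ of degrees $r,s$
\[
[f_\la g]=\big((r-2)\p+(r+s-4)\la\big)fg+(-1)^r\sum_i(\p_if)(\p_ig).
\]

Grade $\cO=\CC[t]\otimes\Lambda(n)=\bigoplus_{j\geq0}\cO_j$ by giving $t$
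degree $2$ and each $\xi_i$ degree $1$. The odd derivations
$D_i=\p_i+\xi_i\p_t$ satisfy $D_iD_j+D_jD_i=2\delta_{ij}\p_t$. The
annihilation superalgebra $\fg=K(1,n)_+$ of $K_n$ is the space $\cO$ with the
bracket
\[
[f,g]=X_fg-2(\p_tf)g,\qquad X_f=2f\p_t+(-1)^{p(f)}\sum_i(D_if)D_i .
\]
The map $f\mapsto X_f$ identifies $\fg$ with the Lie superalgebra of vector
fields that multiply $\omega=dt-\sum\xi_i\,d\xi_i$ by a function. It is graded
by $\fg_j=\cO_{j+2}$. Let $\one\in\fg$ be the constant function $1$, and put
\[
\Theta=-\tfrac12\one,\qquad E=t,\qquad F_{ij}=-\xi_i\xi_j .
\]
The vector fields of $\Theta$, $\xi_i$, $E$, $F_{ij}$ are
\[
-\p_t,\qquad \xi_i\p_t-\p_i,\qquad 2t\p_t+\sum_l\xi_l\p_l,\qquad
\xi_i\p_j-\xi_j\p_i .
\]
Thus $E$ is the grading element, $\fg_0=\CC E\oplus\so(n)=\cso(n)$, and
$\fg_{-1}\simeq\CC^n$. Where confusion with the product of $\cO$ is possible,
a dot denotes the product of $U(\fg)$ or its action on a module.

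The letter $F$ always denotes a finite-dimensional irreducible
$\fg_0$-module, taken to be even. Let $\fg_{>0}$ act on it by zero, and set
\[
\Ind(F)=U(\fg)\otimes_{U(\fg_{\geq0})}F=U(\fg_{<0})\otimes F .
\]

\begin{theorem}[{\cite{CK}; \cite[Proposition~2.1, Theorem~3.1]{CL}}]
\label{th:red}
\textup{(a)} A $K_n$-module is the same as a $\fg$-module in which each vector
is killed by $\fg_j$ for $j\gg0$, together with an even operator $\p$ such
that $\Theta-\p$ commutes with $\fg$. For $a\in\Lambda(n)$, the operator
$a_\la$ is the action of $e^{\la t}a$.

\textup{(b)} An irreducible $\fg$-module that has this vanishing property and
is finitely generated over $\CC[\Theta]$ is a quotient of some $\Ind(F)$.
\end{theorem}

For a $\fg$-module $M$ as in (a) and $\alpha\in\CC$, let $M_\alpha$ be the
$K_n$-module with $\Theta=\p+\alpha$. We identify $M$ with $M_0$, and write
$\Tens_\alpha F=\Ind(F)_\alpha$.

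Let $m=[n/2]$ and $\ii=\sqrt{-1}$. A weight $\mu=(\mu_0;\mu_1,\dots,\mu_m)$
lists the eigenvalues of $E$ and of the elements $\ii F_{2j-1,2j}$. We use the
standard positive roots, so $\xi_1-\ii\xi_2$ is a highest weight vector of
$\fg_{-1}$. The following facts about the highest weight $\mu$ of $F$ are
classical \cite{Kn}.
\begin{itemize}
\item[(F1)] We have $\mu_1\geq\dots\geq\mu_{m-1}\geq|\mu_m|$, with
$\mu_m\geq0$ for odd $n$. The numbers $\mu_1,\dots,\mu_m$ lie all in $\ZZ$ or
all in $\frac12+\ZZ$.
\item[(F2)] The element $-\sum_{i<j}F_{ij}\cdot F_{ij}$ acts on $F$ by
$\sum_{i=1}^m\mu_i(\mu_i+n-2i)$.
\item[(F3)] Let $A$ be a finite-dimensional semisimple $\fg_0$-module. The
multiplicity of the highest weight $\nu$ in $A\otimes F$ is at most that of
the weight $\nu-\mu$ in $A$.
\end{itemize}

\section{Induced modules}\label{sec:ind}

A vector of $\Ind(F)$ has \emph{degree} $r$ if $E$ acts on it by $\mu_0-r$.
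All submodules are graded, and a proper one has no component in degree $0$.
Hence there is a largest proper submodule. We denote the quotient by $\Ir(F)$.

For a finite-dimensional even $\fg_0$-module $W$, let $T(W)=\cO\otimes W$,
with components $T(W)_r=\cO_r\otimes W$. For $f\in\fg$ put
\begin{equation}\label{eq:action}
f\cdot(h\otimes w)=X_fh\otimes w+(\p_tf)h\otimes Ew
+\sum_{i<j}(D_iD_jf)h\otimes F_{ij}w .
\end{equation}
This is the usual action on tensor fields, attributed to Larsson in
\cite[Section~3]{HL}. On the restricted dual
$T(W)^\#=\bigoplus_rT(W)_r^*$ we set
$(f\cdot\varphi)(s)=-(-1)^{p(f)p(\varphi)}\varphi(f\cdot s)$.

\begin{proposition}\label{pr:tensor}
Formula \eqref{eq:action} defines a $\fg$-module, and
$\Ind(F)\simeq T(F^*)^\#$. The vectors of degree $r$ correspond to the linear
forms on $T(F^*)_r$.
\end{proposition}

This is well known; the short proof is recalled in Appendix~A.

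In $\cO\otimes\cO$ we mark the variables and derivations of the second factor
by a prime. Consider the supersymmetric differences of coordinates
\[
\zeta_i=\xi_i-\xi_i',\qquad \tau=t-t'-\sum_i\xi_i\xi_i' .
\]
They vanish on the diagonal, and
\begin{equation}\label{eq:tau}
D_i\tau=D_i'\tau=\zeta_i,\qquad D_i\zeta_j=-D_i'\zeta_j=\delta_{ij}.
\end{equation}
Put $\kappa=-\frac12\tau^2$, that is,
\[
\kappa=t\otimes t+\sum_{i<j}F_{ij}\otimes F_{ij}
-\tfrac12(t^2\otimes\one+\one\otimes t^2)
+\sum_i(t\xi_i\otimes\xi_i-\xi_i\otimes t\xi_i).
\]
For $g\in\cO$, let $Z_g\in U(\fg)$ be the image of $(g\otimes1)\kappa$ under
$a\otimes b\mapsto a\cdot b$. Since $[t^2,\one]=-4E$ and
$[t\xi_i,\xi_i]=-E$, we have
\begin{equation}\label{eq:Z}
Z_1=E\cdot(E-n+2)+\sum_{i<j}F_{ij}\cdot F_{ij}
-\one\cdot(t^2)-2\sum_i\xi_i\cdot(t\xi_i).
\end{equation}
(This is the Casimir element of $\mathfrak{osp}(n|2)\subset\fg$, a fact we do
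not need.) By (F2), on a highest weight vector of weight $\mu$ killed by
$\fg_{>0}$, it acts by
\[
c(\mu)=\mu_0(\mu_0-n+2)-\sum_{i=1}^m\mu_i(\mu_i+n-2i).
\]

\begin{theorem}\label{th:ident}
Let $F$ have highest weight $\mu$, let $T=T(F^*)$, and let $g\in\cO$.

\textup{(a)} For $w\in F^*$ and $i<j$ we have
$g\otimes F_{ij}w\in(g\cO)\cdot T$, where $g\cO$ is viewed as a subspace
of $\fg$.

\textup{(b)} The element $Z_g$ acts on $T$ as multiplication by $c(\mu)g$, and
$Z_1$ acts on $\Ind(F)$ as the scalar $c(\mu)$.
\end{theorem}

Both parts are instances of one lemma. Let $k=2$ or $3$, mark a third factor
by two primes, and let $\res:\cO^{\otimes k}\to\cO$ be restriction to the
diagonal, that is, multiplication. An operator on $\cO^{\otimes k}\otimes W$
has \emph{order} $r$ if it is of the form $P=\sum Y_1\cdots Y_r\otimes A$,
where each $Y_l$ is one of the $D_i,D_i',D_i''$ and $A\in\End W$.

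\begin{lemma}\label{lem:leibniz}
Let $P$ have order $r$, and let $\Phi$ be a homogeneous polynomial of degree
$r$ in $\tau,\zeta_1,\dots,\zeta_n$, where $\deg\tau=2$ and $\deg\zeta_i=1$.
Then $P(\Phi):=\sum(Y_1\cdots Y_r\Phi)A$ lies in $\End W$, and
\[
\res P(\Phi u\otimes w)=\res(u)\otimes P(\Phi)w
\qquad(u\in\cO^{\otimes k},\ w\in W).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, applying $j$ of the derivations to $\Phi$ gives a
homogeneous polynomial of degree $r-j$ in $\tau$ and the $\zeta_i$. It is
constant if $j=r$, and is killed by $\res$ if $j<r$. So the only terms of the
Leibniz expansion that survive are those in which all $r$ derivations act
on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ident}]
Formula \eqref{eq:action} says that $f\cdot s=\res L(f\otimes s)$, where
\[
L=L(D,D')=2\p_{t'}+\sum_iD_iD_i'+\p_t\otimes E+\sum_{i<j}D_iD_j\otimes F_{ij}.
\]
This operator has order $2$, because $\p_t=D_1^2$.

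(a) Only the last sum in $L$ contributes to $L(\zeta_i\zeta_j)$, which equals
$-F_{ij}$. The lemma gives
\[
\res L\big(\zeta_i\zeta_j(g\otimes1)\otimes w\big)=-g\otimes F_{ij}w ,
\]
and the argument of $L$ lies in $g\cO\otimes T$.

(b) Since $D_i\circ\res=\res\circ(D_i+D_i')$ on $\cO\otimes\cO$, we have
\[
a\cdot(b\cdot s)=\res Q(a\otimes b\otimes s),\qquad
Q=L(D,D'+D'')\,L(D',D''),
\]
and $Q$ has order $4$. The lemma, with $\Phi=\kappa$ and
$u=g\otimes1\otimes h$, gives
\[
Z_g\cdot(h\otimes w)=gh\otimes Q(\kappa)w .
\]
To find $Q(\kappa)$, take $g=1$. Exchanging the two sets of variables sends
$\tau$ to $-\tau$ and fixes $\kappa$. Therefore the action of $Z_1$ on
$T^\#=\Ind(F)$ is the transpose of its action on $T$. On $F=T_0^*$ it is the
scalar $c(\mu)$. Hence $Q(\kappa)=c(\mu)$, and both claims follow.
\end{proof}

\section{Singular vectors}\label{sec:sing}

A vector of $\Ind(F)$ is \emph{singular} if $\fg_{>0}$ kills it. A non-zero
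homogeneous singular vector is \emph{non-trivial} if its degree is positive.
Put
\[
\mu^-(k)=(-k;k,0,\dots,0),\qquad \mu^+(k)=(n+k-2;k,0,\dots,0).
\]
In accordance with (F1), $k\in\ZZ_{\geq0}$ if $n\geq4$, and
$k\in\frac12\ZZ_{\geq0}$ if $n=3$.

\begin{theorem}\label{th:sing}
Let $F$ have highest weight $\mu$ and highest weight vector $v_\mu$. Then
$\Ind(F)$ contains a non-trivial singular highest weight vector $v$ exactly in
the following cases, and $v$ is unique up to a scalar.
\begin{itemize}
\item[(a)] $\mu=\mu^-(k)$ with $k\geq0$. Here
$v=(\xi_1-\ii\xi_2)\otimes v_\mu$, of weight $\mu^-(k+1)$.
\item[(b)] $\mu=\mu^+(k)$ with $k\geq1$. Here $v$ is the highest weight vector
of weight $\mu^+(k-1)$ in $\fg_{-1}\otimes F$. All its components with respect
to a weight basis of $\fg_{-1}$ are non-zero.
\item[(c)] $n=3$ and $\mu=(\frac32;\frac12)$. Here
$v=\Theta\otimes v_\mu-2\sum_{i<j}\xi_i\cdot\xi_j\otimes F_{ij}v_\mu$.
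\end{itemize}
\end{theorem}

We first record what Theorem~\ref{th:ident} says about such a vector.

\begin{lemma}\label{lem:nec}
Let $v\in\Ind(F)$ be a singular highest weight vector of degree $r\geq1$ and
weight $\nu$.
\begin{enumerate}
\item $c(\mu)=c(\nu)=0$.
\item If $\mu_0\neq0$, then $\mu_1>0$ and $r\leq2$. If in addition $\nu=0$,
then $r=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $v$ as a linear form on $T=T(F^*)$. The submodule generated by $v$ lies
in degrees $\geq r$, so $v$ vanishes on $U(\fg)\cdot T_0$. Thus $T_0$ does not
generate $T$.

(1) If $c(\mu)\neq0$, the spaces $Z_g\cdot T_0=g\otimes F^*$ span $T$. Hence
$c(\mu)=0$. Then $Z_1$ kills $\Ind(F)$, and $c(\nu)v=Z_1\cdot v=0$.

(2) If $\mu_1=0$, then $\so(n)$ kills $F^*$, and the vectors
$f\cdot(1\otimes w)=-\mu_0\,\p_tf\otimes w$ span $T$. Hence $\mu_1>0$. The
vectors $F_{ij}w$ therefore span $F^*$, and Theorem~\ref{th:ident}(a) gives
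\[
T_r\subset\cO_{\geq r}\cdot T=\fg_{\geq r-2}\cdot T .
\]
As $v$ is non-zero on $T_r$, it is not killed by $\fg_{\geq r-2}$. But it is
killed by $\fg_{\geq1}$, and by $\fg_{\geq0}$ if $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sing}]
Let $v,r,\nu$ be as in the lemma. As an $\so(n)$-module, the degree $r$ part
of $\Ind(F)$ is
$(\Lambda^r\CC^n\oplus\Lambda^{r-2}\CC^n\oplus\cdots)\otimes F$. So (F3) gives
\begin{equation}\label{eq:wts}
|\mu_1-\nu_1|\leq1,\qquad \sum_{i=1}^m|\mu_i-\nu_i|\leq r .
\end{equation}
Put $\rho_i=\frac n2-i$ and
\[
a_0=\mu_0-\rho_1,\qquad a_i=\mu_i+\rho_i\quad(1\leq i\leq m).
\]
The equation $c(\mu)=0$ reads
\begin{equation}\label{eq:a0}
a_0^2=a_1^2+\sum_{i=2}^m(a_i^2-\rho_i^2).
\end{equation}
By (F1), $a_1>0$ and $\rho_i\leq|a_i|\leq a_1$ for $i\geq1$, with
$|a_i|=\rho_i$ only if $\mu_i=0$. Hence $a_0$ is real and
\begin{equation}\label{eq:ineq}
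|a_0|\geq a_1,\quad\text{with equality if and only if }
\mu_i=0\text{ for all }i\geq2 .
\end{equation}
The same holds for the numbers $b_0,\dots,b_m$ defined in this way from $\nu$.
Note that $a_0-b_0=r$.

\smallskip
\noindent\textbf{Case 1: $a_0$ and $b_0$ have the same sign.} By
\eqref{eq:wts}--\eqref{eq:ineq},
\begin{equation}\label{eq:chain}
\begin{split}
r(|a_0|+|b_0|)=|a_0^2-b_0^2|
&=\Big|\sum_{i=1}^m(\mu_i-\nu_i)(a_i+b_i)\Big|\\
&\leq r(a_1+b_1)\leq r(|a_0|+|b_0|).
\end{split}
\end{equation}
Thus $|a_0|=a_1$ and $|b_0|=b_1$. It follows that $\mu_i=\nu_i=0$ for
$i\geq2$, and that $r=|a_1-b_1|=|\mu_1-\nu_1|$, so $r=1$. Put $k=\mu_1$. If
the common sign is negative, then $\mu=\mu^-(k)$ and $\nu=\mu^-(k+1)$. If it
is positive, then $\mu=\mu^+(k)$ and $\nu=\mu^+(k-1)$, so $k\geq1$. In both
cases $v$ is unique up to a scalar by (F3), since the weights of $\fg_{-1}$
have multiplicity one.

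\smallskip
\noindent\textbf{Case 2: $a_0>0>b_0$.} Now $\mu_0>0$, so
Lemma~\ref{lem:nec}(2) gives
\[
2\geq r=|a_0|+|b_0|\geq\mu_1+\nu_1+n-2>n-2 .
\]
This is impossible for $n\geq4$. For $n=3$, equality holds in
\eqref{eq:ineq}, so $r=2$ and $\mu_1+\nu_1=1$. If $\mu_1=1$, then $\nu=0$,
which the lemma excludes. Hence $\mu=(\frac32;\frac12)$ and
$\nu=(-\frac12;\frac12)$.

\smallskip
For integral $k$, the vectors in (a) and (b) are produced by
Proposition~\ref{pr:forms}(2) below, whose proof does not use this section.
This finishes the case $n\geq4$. The remaining checks for $n=3$ are in
Appendix~B.
\end{proof}

\begin{remark}
Theorem~\ref{th:sing} is \cite[Theorem~5.1]{BKL}, where the vectors are
written in the Hodge dual basis. There the value $k=0$ is listed under (b)
instead of (a). The ranges above agree with \cite[Theorem~6.5]{BKL}.
\end{remark}

\section{The contact complex and irreducible induced modules}\label{sec:forms}

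Let $\widetilde\cO=\CC[t,t^{-1}]\otimes\Lambda(n)$. The algebra $\Omega$ of
differential forms is the supercommutative algebra freely generated over
$\widetilde\cO$ by the odd element $dt$ and the even elements $y_i=d\xi_i$.
Vector fields act on it by derivations that supercommute with
$d=\omega\p_t+\sum y_iD_i$. The ideal $I$ generated by $\omega$ and
$d\omega=-q$, where $q=\sum y_i^2$, is stable under $\fg$ and $d$. The
quotient is the \emph{contact complex}
\[
\Omega/I=\bigoplus_{k\geq0}\widetilde\cO\otimes\Gamma^k,\qquad
d=\sum_iy_iD_i ,
\]
where $\Gamma^k$ is the degree $k$ part of $\Gamma=\CC[y_1,\dots,y_n]/(q)$.
Since $n\geq3$, the ring $\Gamma$ is a domain. In $\Omega/I$ we have
\[
f\cdot y_j=(-1)^{p(f)}d(X_f\xi_j)=\sum_i(D_iD_jf)\,y_i .
\]
So $\fg$ acts by \eqref{eq:action}, with $E=k$ and
$F_{ij}=y_i\p_{y_j}-y_j\p_{y_i}$ on $\Gamma^k$. As an $\so(n)$-module,
$\Gamma^k$ is the space of harmonic polynomials of degree $k$. It is
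irreducible and self-dual, with highest weight $(k,0,\dots,0)$ and highest
weight vector $(y_1-\ii y_2)^k$.

The polynomial forms make up the subcomplex $T(\Gamma^\bullet)$. Its dual and
the quotient by it give two complexes of $\fg$-modules:
\begin{align*}
M^k&=T(\Gamma^k)^\#, & d^\#&:M^{k+1}\to M^k,\\
N^k&=(\widetilde\cO/\cO)\otimes\Gamma^k, & d&:N^k\to N^{k+1}.
\end{align*}

\begin{proposition}\label{pr:forms}
\textup{(1)} The modules $M^k$ and $N^k$ are the induced modules with highest
weights $\mu^-(k)$ and $\mu^+(k)$, respectively.

\textup{(2)} The submodules $d^\#M^{k+1}\subset M^k$ $(k\geq0)$ and
$dN^{k-1}\subset N^k$ $(k\geq1)$ are generated by singular vectors as
described in Theorem~\ref{th:sing}\textup{(a)} and \textup{(b)}.

\textup{(3)} The complex $M^\bullet$ is exact except at $M^0$, and $N^\bullet$
is exact except at $N^1$. In these two places the homology is one-dimensional.
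\end{proposition}

\begin{proof}
(1) For $M^k$ this is Proposition~\ref{pr:tensor}. Put
$\xi_*=\xi_1\cdots\xi_n$. In $N^k$, the subspace
$t^{-1}\xi_*\otimes\Gamma^k$ has the largest eigenvalue of $E$, namely
$n+k-2$, so $\fg_{>0}$ kills it. The PBW monomial
$\Theta^j\cdot\xi_{i_1}\cdots\xi_{i_l}$ sends $t^{-1}\xi_*\otimes w$ to
$\pm j!\,t^{-1-j}\p_{i_1}\cdots\p_{i_l}\xi_*\otimes w$. Hence the map from the
induced module to $N^k$ takes a basis to a basis.

(2) For $0\neq w\in\Gamma^k$ we have $d(\xi_1\otimes w)=1\otimes y_1w\neq0$,
so $d^\#\neq0$. Thus $d^\#$ sends the generating highest weight vector of
$M^{k+1}$ to a non-zero singular vector of weight $\mu^-(k+1)$. That weight
space is spanned by the vector in (a). In $N^\bullet$,
\[
d(t^{-1}\xi_*\otimes w)=-\sum_i\xi_i\cdot(t^{-1}\xi_*\otimes y_iw).
\]
With $w=(y_1-\ii y_2)^{k-1}$ this is the vector in (b). Its components in any
basis of $\fg_{-1}$ are non-zero because $\Gamma$ is a domain.

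(3) Take coefficients in $\cO$ or in $\widetilde\cO/\cO$, and lift
$d=\sum y_iD_i$ to polynomials in the $y_i$. With $\delta=\sum\p_{y_i}D_i$ we
have $\delta q-q\delta=2d$, and $d\delta+\delta d=(2k+n)\p_t$ in degree $k$.
If $s$ has degree $k$ and $ds=qs_1$, then
\[
(2k+n)\p_ts=d(\delta s+2s_1)+q\,\delta s_1 .
\]
So $\Theta$ kills the cohomology of $T(\Gamma^\bullet)$ and of $N^\bullet$.
Since $[\Theta,\fg]=\fg$, so does $\fg$. As $\fg_0$ acts semisimply, the
cohomology can be computed on $\fg_0$-invariants.

The module $\Lambda^j\CC^n$ contains $\Gamma^0$ only for $j=0,n$, contains
$\Gamma^1$ only for $j=1,n-1$, and never contains $\Gamma^k$ with $k\geq2$.
Hence the $\so(n)$-invariants of $\Lambda(n)\otimes\Gamma$ are spanned by $1$,
$\xi_*$, $\sum\xi_iy_i$ and $d\xi_*$. Now impose $E=0$. In
$T(\Gamma^\bullet)$ only the constants remain. In $N^\bullet$ there remain
$t^{-1}\sum\xi_iy_i$ and, for even $n$, the acyclic pair $t^{-n/2}\xi_*$,
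$d(t^{-n/2}\xi_*)$. Passing to the restricted dual of the first complex
completes the proof.
\end{proof}

\begin{theorem}\label{th:sub}
Let $n\geq4$. The reducible modules $\Ind(F)$ are exactly $M^k$ $(k\geq0)$ and
$N^k$ $(k\geq1)$. Their non-zero proper submodules are:
\begin{itemize}
\item[(a)] in $M^k$, only $d^\#M^{k+1}$, which equals $\Ker d^\#$ for $k\geq1$
and has codimension one for $k=0$;
\item[(b)] in $N^k$, only $dN^{k-1}$ and $\Ker d$, which coincide for $k\geq2$
and differ by one dimension for $k=1$.
\end{itemize}
\end{theorem}

\begin{proof}
The lowest degree component of a non-zero proper submodule contains a
non-trivial singular highest weight vector. So Theorem~\ref{th:sing} and
Proposition~\ref{pr:forms} give the first claim. Since that vector is unique,
every non-zero submodule of $M^k$ or $N^k$ contains the image of the incoming
differential. In particular, the images of all the differentials are
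irreducible. The kernel of each differential is therefore a maximal submodule,
hence the largest proper one. Thus every non-zero proper submodule lies between
the image and the kernel, and Proposition~\ref{pr:forms}(3) gives (a) and (b).
For $M^0$ no kernel is needed, as the image already has codimension one.
\end{proof}

\section{Finite irreducible $K_n$-modules}\label{sec:main}

As a $K_n$-module, $N^k$ is free over $\CC[\p]$ on
$t^{-1}\Lambda(n)\otimes\Gamma^k$, with $\p=-\p_t$. It is the conformal module
of contact $k$-forms, denoted $\Omega^k_n/I^k_n$ in \cite{BKL}, where our
$t^{-1}u$ appears as the formal distribution $\delta(z-t)u$. Let
$d^*:(N^k)^*\to(N^{k-1})^*$ be the transpose of $d$.

\begin{lemma}\label{lem:dual}
There are isomorphisms of $K_n$-modules $M^k\simeq(N^k)^*$ that carry $d^\#$
to $d^*$.
\end{lemma}

This is an instance of the duality studied in \cite{CCK}. Here is a direct
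check.

\begin{proof}
For $\varphi\in M^k$ and $u\in\Lambda(n)\otimes\Gamma^k$, put
$\widehat\varphi_\sigma(t^{-1}u)=\varphi(e^{-\sigma t}u)$. This defines a
$\CC[\p]$-linear bijection $M^k\to(N^k)^*$. By \eqref{eq:action}, each
$a_\la$ with $a\in\Lambda(n)$ acts on forms as an operator
$B=e^{\la t}P(\p_t)$, where $P$ is a polynomial whose coefficients act on
$\Lambda(n)\otimes\Gamma$ and depend polynomially on $\la$. The operator $d$
has the same form, with $\la=0$. In $N^\bullet$ we have
$e^{\la t}t^{-1}u=t^{-1}u$, so $B(t^{-1}u)=P(-\p-\la)t^{-1}u$. Therefore
\[
\widehat\varphi_{\sigma-\la}\big(B(t^{-1}u)\big)
=\varphi\big(e^{(\la-\sigma)t}P(-\sigma)u\big)
=\varphi\big(B(e^{-\sigma t}u)\big).
\]
In view of \eqref{eq:dual}, this proves both claims.
\end{proof}

\begin{theorem}\label{th:main}
Let $n\geq4$. Up to isomorphism and reversal of parity, each non-trivial
finite irreducible $K_n$-module occurs exactly once in the following list,
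where $\alpha\in\CC$, and all modules in the list are non-trivial and
irreducible:
\begin{enumerate}
\item $\Tens_\alpha F$, where $F$ is a finite-dimensional irreducible
$\cso(n)$-module whose highest weight is neither $(-k;k,0,\dots,0)$ with
$k\geq0$ nor $(n+k-2;k,0,\dots,0)$ with $k\geq1$;
\item $\big((N^k)^*/\Ker d^*\big)_\alpha$ with $k\geq1$;
\item the conformal duals of the modules \textup{(2)} with $k\geq2$, which are
the modules $(N^{k-1}/\Ker d)_{-\alpha}$.
\end{enumerate}
\end{theorem}

\begin{proof}
On a finite irreducible module, $\Theta-\p$ is a scalar $\alpha$, by Schur's
lemma in countable dimension. By Theorem~\ref{th:red}, the finite irreducible
modules are therefore the $\Ir(F)_\alpha$. Such a module determines $\alpha$,
and it determines $F$ as the top eigenspace of $E$.

By Theorem~\ref{th:sub}, $\Ir(F)=\Ind(F)$ precisely for the weights in (1).
For $\mu^-(0)$ we get the trivial module. For $\mu^-(k)$ with $k\geq1$ we get
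$M^k/\Ker d^\#$, which gives (2) by Lemma~\ref{lem:dual}. The remaining
weights are $\mu^+(k-1)$ with $k\geq2$, for which
$\Ir(F)=N^{k-1}/\Ker d\simeq dN^{k-1}$.

For $k\geq2$, exactness embeds $N^k/dN^{k-1}$ in $N^{k+1}$, so this quotient
is free over $\CC[\p]$. Hence $dN^{k-1}$ is a direct summand of $N^k$ over
$\CC[\p]$, and restriction $(N^k)^*\to(dN^{k-1})^*$ is surjective. Its kernel
is $\Ker d^*$. Thus $\big((N^k)^*/\Ker d^*\big)^*\simeq dN^{k-1}$. Finally,
\eqref{eq:dual} gives $(M_\alpha)^*\simeq(M^*)_{-\alpha}$, and (3) follows.
\end{proof}

\begin{remark}
This is \cite[Theorem~7.1]{BKL}. We have written into (1) the exclusion of the
zero weight, whose induced module is reducible; compare
\cite[Remark~7.2(c)]{BKL}.
\end{remark}

\section*{Appendix A}

We prove Proposition~\ref{pr:tensor}. The operator \eqref{eq:action} has the
form $X_f+J_f$ with $J_f\in\cO\otimes\fg_0$. Since $[X_f,X_g]=X_{[f,g]}$, the
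difference
\[
[X_f+J_f,X_g+J_g]-(X_{[f,g]}+J_{[f,g]})
\]
is the action of an element of $\cO\otimes\fg_0$ that does not depend on $W$.
It suffices to show that it vanishes for one faithful $W$. Take $W=\CC^n$,
with standard basis $e_j$ and $E=-1$. The relations among the $D_i$ give
\[
[X_f,D_j]=-\sum_i(D_jD_if)D_i=-(\p_tf)D_j+\sum_{i\neq j}(D_iD_jf)D_i .
\]
So $h\otimes e_j\mapsto hD_j$ turns \eqref{eq:action} into the adjoint action
on vector fields, which is a representation.

Now let $T=T(F^*)$. The subspace $T_0^*\simeq F$ of $T^\#$ is killed by
$\fg_{>0}$, which gives a graded morphism $\Ind(F)\to T^\#$. The annihilator
of its image is a graded submodule of $T$ meeting $T_0$ trivially. If it were
non-zero, its lowest component would be killed by $\fg_{<0}$, hence by $\p_t$
and all $\p_i$, and so would lie in $T_0$. Thus the morphism is surjective. By
the PBW theorem both sides have the same dimension in each degree. \qed

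\section*{Appendix B}

We complete the proof of Theorem~\ref{th:sing} for $n=3$. This is not needed
for Theorems~\ref{th:sub} and~\ref{th:main}. Here $\fg_1$ is spanned by the
$t\xi_i$ and by $\xi_*=\xi_1\xi_2\xi_3$.

\smallskip
\noindent\textbf{Cases (a) and (b).} By the Clebsch--Gordan rule,
$\fg_{-1}\otimes F$ has a highest weight vector $v$ of the stated weight
$\nu$. It is killed by $\fg_{\geq2}$ for reasons of degree. Since
$c(\mu)=c(\nu)=0$, Theorem~\ref{th:ident}(b) and \eqref{eq:Z} give
$\sum_i\xi_i\otimes\big((t\xi_i)\cdot v\big)=0$, so each $t\xi_i$ kills $v$.
The element $\xi_*$ commutes with $\so(3)$ and $\nu_1\neq\mu_1$, so
$\xi_*\cdot v\in F$ is zero too. Thus $v$ is singular.

In case (b), the three components of $v$ have $\so(3)$-weights $k-2$, $k-1$,
$k$. The raising operator maps each of the first two to the next, up to a
non-zero factor, and it is injective on these two weight spaces of $F$. So if
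one component vanished, all would.

\smallskip
\noindent\textbf{Case (c).} The highest weight vectors of weight
$(-\frac12;\frac12)$ form a plane, spanned by $\Theta\otimes v_\mu$ and the
stated vector $v$. The first is not singular, because $[t\xi_i,\Theta]=\xi_i$.
It remains to show that $v$ is singular. From $[t\xi_1,t\xi_1]=-t^2$ and
$[\xi_*,t\xi_1]=-t\xi_2\xi_3$ we get $\fg_2=[\fg_1,\fg_1]$, so only $\fg_1$
has to be checked.

Put $J_1=F_{23}$, $J_2=F_{31}$, $J_3=F_{12}$. On $F$ we have $E=\frac32$,
$J_i^2=-\frac14$ and $J_2J_1=-J_1J_2=\frac12J_3$, with cyclic permutations.
Using
\[
[t\xi_i,\xi_j]=F_{ij}-\delta_{ij}E,\qquad [\xi_*,\xi_i]=J_i,\qquad
[\xi_*,\Theta]=0,
\]
we obtain
\begin{align*}
(t\xi_1)\cdot v&=\xi_1\otimes(1+2J_2^2+2J_3^2)v_\mu
+\xi_2\otimes(J_3-2J_2J_1)v_\mu\\
&\qquad-\xi_3\otimes(J_2+2J_3J_1)v_\mu=0,\\
\xi_*\cdot v&=2\sum_{\text{cyclic}}\xi_1\otimes(J_1+J_2J_3-J_3J_2)v_\mu=0 .
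\end{align*}
The calculations for $t\xi_2$ and $t\xi_3$ are cyclic permutations of the
first. \qed

\end{document}
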